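\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}

\title{Rainbow cycles in properly colored digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An arc-coloring of a digraph is \emph{proper} if arcs with a common tail or a common head have different colors. We examine how large the degrees of a properly colored $n$-vertex digraph can be if it has no rainbow directed cycle. We prove that the largest possible minimum out-degree is $\Theta(\sqrt n)$. When every color class is a permutation of the vertices, we show that it is $(1+o(1))\sqrt{2n}$. These results extend the zero-sum theorems of Szemer\'edi, Olson, and Hamidoune and Z\'emor to digraphs with no group structure. We also prove that every properly colored digraph without a rainbow directed cycle can be made acyclic by deleting $O(n\log n\log\log n)$ arcs.
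\end{abstract}

\section{Introduction}

Let $D$ be a digraph whose arcs are colored. We say that $D$ is \emph{properly colored} if any two arcs with the same tail, and any two arcs with the same head, have different colors. A path or cycle is \emph{rainbow} if its arcs have distinct colors. Our digraphs have no loops and at most one arc from $u$ to $v$. The arcs $uv$ and $vu$ may both be present, in which case they form a cycle of length $2$. All paths and cycles in a digraph are directed, and $\log$ is the natural logarithm.

We say that a properly colored digraph is a \emph{Latin digraph of degree $d$} if it has $d$ colors and every in-degree and out-degree is $d$. In other words, each color class is a permutation of the vertex set. For example, let $G$ be a finite group and let $A\subset G\setminus\{1\}$. The \emph{Cayley digraph} of $A$ has an arc of color $a$ from $g$ to $ga$ for every $g\in G$ and $a\in A$. It has a rainbow cycle exactly when some distinct elements of $A$, taken in some order, have product $1$.

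We would like to know what degree forces a rainbow cycle. For undirected graphs this question was raised by Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV}. The hypercube shows that an $n$-vertex graph can have $\Omega(n\log n)$ edges and no rainbow cycle, and this is nearly best possible.

\begin{theorem}[Alon, Buci\'c, Sauermann, Zakharov, Zamir \cite{ABSZZ}]\label{undirected}
A properly edge-colored graph on $n$ vertices with no rainbow cycle has $O(n\log n\log\log n)$ edges.
\end{theorem}

Digraphs behave quite differently, and already the case of Cayley digraphs is a classical problem. Erd\H os and Heilbronn \cite{EH} conjectured that any $C\sqrt n$ distinct residues modulo $n$ have a non-empty subset with sum zero, for some absolute constant $C$. Szemer\'edi \cite{Sz} proved this for all abelian groups, and Olson extended it to all groups.

\begin{theorem}[Olson \cite{Ol}]\label{olson}
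A Cayley digraph on $n$ vertices with degree at least $3\sqrt n$ has a rainbow cycle.
\end{theorem}

For abelian groups the asymptotically correct constant is known.

\begin{theorem}[Hamidoune, Z\'emor \cite{HZ}]\label{HZ}
If a Cayley digraph of an abelian group of order $n$ has no rainbow cycle, then its degree is at most $\sqrt{2n}+O(n^{1/3}\log n)$.
\end{theorem}

The proofs of these theorems rely on addition theorems in groups. It is natural to ask whether the group is needed at all, or whether a proper coloring is enough. The corresponding question for rainbow paths, which comes from Graham's rearrangement conjecture, was studied by Buci\'c, Frederickson, M\"uyesser, Pokrovskiy and Yepremyan \cite{BFMPY}. We have not found the question for cycles posed explicitly, and as far as we know it was open even for Latin digraphs. We show that a proper coloring is enough, and that only the out-degrees matter.

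\begin{theorem}\label{general}
Let $D$ be a properly colored digraph on $n$ vertices with minimum out-degree $d$. If $d\ge 10^4\sqrt n$, then $D$ has a rainbow cycle of length at most $10^4\,n/d$. Furthermore, for all $1\le d<n$ there exists a Latin digraph of degree $d$ on $n$ vertices that has no cycle shorter than $n/d$, and has no rainbow cycle if $\binom{d+1}{2}<n$.
\end{theorem}

Thus both the degree and the length in Theorem~\ref{general} are best possible up to a constant factor, which we have not tried to optimize. For Latin digraphs we determine the threshold asymptotically.

\begin{theorem}\label{latin}
The largest degree of a Latin digraph on $n$ vertices with no rainbow cycle is
$$(1+o(1))\sqrt{2n}.$$
\end{theorem}

So the leading term in Theorem~\ref{HZ} is correct for every Latin digraph. In particular it is correct for quasigroups and for non-abelian groups. For arbitrary groups, the best published bound known to us is that of Theorem~\ref{olson}. We do not know whether the constant $\sqrt2$ is also correct in the setting of Theorem~\ref{general}.

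No number of arcs forces a rainbow cycle in a transitive tournament, so a directed version of Theorem~\ref{undirected} must use a different parameter. Let $\beta(D)$ be the least number of arcs whose deletion leaves $D$ with no cycle.

\begin{theorem}\label{feedback}
If $D$ is a properly colored digraph on $n\ge2$ vertices with no rainbow cycle, then
$$\beta(D)\le 4n\log n\cdot\log(4\log n).$$
Furthermore, if $n$ is a power of $2$, then there exists such a digraph with $\beta(D)\ge\frac12 n\log_2 n$.
\end{theorem}

All three proofs follow the set of vertices that can be reached from a fixed vertex by rainbow paths whose colors lie in a random set. For undirected graphs this method was developed by Tomon \cite{To} and in \cite{ABSZZ}. Lin \cite{Li} recently gave a short proof of Theorem~\ref{undirected} by comparing the boundary of this set with its rate of growth. Lemma~\ref{growth} is a directed form of that comparison which loses no constant factor, and the proof of Theorem~\ref{feedback} in the last section follows Lin's closely.

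\section{Digraphs of large out-degree}\label{sec-general}

For a set $S$ of vertices, let $\partial S$ be the set of arcs leaving $S$. For a vertex $x$ and a set $R$ of colors, let $B_i(x,R)$ be the set of vertices that can be reached from $x$ by a rainbow path of length at most $i$ with all colors in $R$. This set contains $x$. We drop the subscript when the length is not restricted, and we drop $x$ when it is fixed. Note that a walk with distinct colors contains a rainbow path with the same ends, and a closed walk with distinct colors contains a rainbow cycle.

\begin{obs}\label{pivot}
Suppose that $yz$ is an arc of color $c$ with $y\in B_i(R)$ and $z\notin B_{i+1}(R)$. If $c\notin R$, then $z\in B_{i+1}(R\cup\{c\})$. If $c\in R$, then $y\notin B_i(R\setminus\{c\})$.
\end{obs}

Indeed, a rainbow path to $y$ that avoids the color $c$ can be continued along $yz$.

Give each color an independent label, uniform in $[0,1]$, and let $R_p$ be the set of colors with label at most $p$. For any real function $g$ of sets of colors, the Margulis--Russo formula (see \cite{Ru}) states that
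\begin{equation}\label{russo}
\frac{\mathrm d}{\mathrm dp}\,\E\, g(R_p)=\sum_c \E\big[g(R_p\cup\{c\})-g(R_p\setminus\{c\})\big].
\end{equation}

\begin{lemma}\label{growth}
Fix a vertex $x$ in a properly colored digraph, and put $v_i(p)=\E|B_i(R_p)|$ and $v(p)=\E|B(R_p)|$. The expected number of arcs with tail in $B_i(R_p)$ and head outside $B_{i+1}(R_p)$ is at most $p\,v_i'(p)+(1-p)\,v_{i+1}'(p)$. In particular,
$$\E|\partial B(R_p)|\le v'(p).$$
\end{lemma}

\begin{proof}
Call a pair $(y,c)$ \emph{$i$-pivotal} if $y$ lies in $B_i(R_p\cup\{c\})$ but not in $B_i(R_p\setminus\{c\})$. This event does not depend on the label of $c$. By \eqref{russo}, the expected number of $i$-pivotal pairs is $v_i'(p)$.

Let $yz$ be one of the arcs being counted, and let $c$ be its color. By Observation~\ref{pivot}, either $c\in R_p$ and $(y,c)$ is $i$-pivotal, or $c\notin R_p$ and $(z,c)$ is $(i+1)$-pivotal. As the coloring is proper, each of the pairs $(y,c)$ and $(z,c)$ determines the arc. Hence the two cases contribute at most $p\,v_i'(p)$ and $(1-p)\,v_{i+1}'(p)$, respectively. The last statement follows by taking $i$ to be the number of vertices.
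\end{proof}

The next lemma supplies a vertex whose reachable set is not too large.

\begin{lemma}\label{half}
If a colored digraph on $n$ vertices has no rainbow cycle of length at most $2L$, then it has a vertex $x$ with $\E|B_L(x,R_{1/2})|\le (n+1)/2$.
\end{lemma}

\begin{proof}
Let $R=R_{1/2}$ and let $\overline R$ be its complement, which has the same distribution. For $x\neq y$, the events $y\in B_L(x,R)$ and $x\in B_L(y,\overline R)$ cannot both occur, so their probabilities add up to at most $1$. Therefore $\sum_x\E|B_L(x,R)|\le n+\binom n2$.
\end{proof}

We will pass from such a reachable set to a smaller digraph with almost the same minimum out-degree. The use of a ball with a small boundary in an induction on the number of vertices goes back to the work of Chv\'atal and Szemer\'edi \cite{CS} on short cycles in uncolored digraphs.

\begin{lemma}\label{shrink}
Let $D$ be a properly colored digraph with minimum out-degree $d$, and let $L\ge2$. Suppose that $\E|B_L(x,R_{1/2})|\le m$ for some vertex $x$. Then $D$ has a non-empty subdigraph with at most $3m/2$ vertices and minimum out-degree at least
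$$d-\frac{20m}{L}-112\sqrt m.$$
\end{lemma}

\begin{proof}
Note that $m\ge1$. If $d<112\sqrt m$, then a single vertex will do, so suppose that $d\ge112\sqrt m$.

Choose $i\in\{1,\dots,L-1\}$ and $p\in[1/4,1/2]$ uniformly, independently of each other and of the labels. Put $B=B_i(R_p)$ and $N=B_{i+1}(R_p)\setminus B$, and let $X$ be the number of arcs with tail in $B$ and head outside $B\cup N$. Clearly $\E|B|\le m$ and $\E|N|\le m/(L-1)\le 2m/L$. By Lemma~\ref{growth}, for every value of $i$ the expectation of $X$ is at most
$$4\int_{1/4}^{1/2}\big(v_i'(p)+v_{i+1}'(p)\big)\,\mathrm dp\le 8m.$$
The set $B$ contains the head of every arc from $x$ with color in $R_{1/4}$, so Chernoff's inequality gives $\Prob(|B|<d/8)\le e^{-d/32}<1/10$. Since $\frac23+\frac3{10}<1$, Markov's inequality shows that there is an outcome with
$$\frac d8\le|B|\le\frac{3m}2,\qquad |N|\le\frac{20m}L,\qquad X\le 80m.$$

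Put $s=\lceil13\sqrt m\,\rceil$, so that $s\le14\sqrt m\le|B|$. Starting from $B$, repeatedly delete a vertex that has at most $d-|N|-s$ out-neighbors among the remaining vertices. The $j$th deleted vertex has at most $j-1$ out-neighbors among those deleted earlier, so it has at least $s-j+1$ out-neighbors outside $B\cup N$. If $s$ vertices were deleted, then $X\ge\binom{s+1}2>80m$; a contradiction. Thus the process stops at a non-empty set, and this set spans the required subdigraph.
\end{proof}

\begin{prop}\label{bound}
Let $L\ge2$, and let $D$ be a properly colored digraph on $n$ vertices with minimum out-degree $d$. If $D$ has no rainbow cycle of length at most $2L$, then
$$d\le 2000\left(\frac nL+\sqrt n\right).$$
\end{prop}

\begin{proof}
We use induction on $n$. The statement is trivial for $n\le4$. For $n\ge5$, Lemma~\ref{half} allows us to apply Lemma~\ref{shrink} with $m=0.6n$. The resulting subdigraph has at most $0.9n$ vertices, so
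$$d\le2000\left(\frac{0.9n}L+\sqrt{0.9n}\right)+\frac{12n}L+112\sqrt{0.6n}\le2000\left(\frac nL+\sqrt n\right).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Suppose that $d\ge10^4\sqrt n$ and put $L=\lceil4000n/d\rceil$. Then
$$2000\left(\frac nL+\sqrt n\right)\le \frac d2+\frac d5<d.$$
By Proposition~\ref{bound} there is a rainbow cycle of length at most $2L\le10^4\,n/d$.

For the construction, take the Cayley digraph of $\{1,\dots,d\}$ in $\mathbb Z_n$. The colors on a cycle add up to a positive multiple of $n$, so every cycle has length at least $n/d$. The colors on a rainbow cycle add up to at most $\binom{d+1}2$, so there is no rainbow cycle if $\binom{d+1}2<n$.
\end{proof}

We record two consequences for use in the next section.

\begin{cor}\label{local}
Let $D$ be a properly colored digraph with no rainbow cycle.
\begin{enumerate}
\item Every non-empty set $Y$ of vertices contains a vertex with at most $2000\sqrt{|Y|}$ out-neighbors in $Y$.
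\item If $D$ has minimum out-degree $d$, then from every vertex at least $(d/2600)^2$ vertices can be reached by rainbow paths.
\end{enumerate}
\end{cor}

\begin{proof}
1. Apply Proposition~\ref{bound} to the subdigraph spanned by $Y$, and let $L$ tend to infinity.

\smallskip

2. Suppose that exactly $m$ vertices can be reached from $x$. Then Lemma~\ref{shrink} applies for every $L$. Combining it with the first part, we get
$$d\le2000\sqrt{3m/2}+112\sqrt m\le2600\sqrt m.\qedhere$$
\end{proof}

\section{Latin digraphs}

In this section we prove Theorem~\ref{latin}. If $|\partial B(R_p)|$ were always at least $d^2/2$, then integrating Lemma~\ref{growth} would give $n\ge d^2/2$. A Latin digraph with no rainbow cycle may have sets with a much smaller boundary. We will show that there are few of these along any increasing chain, and that for a suitable $x$ the set $B(R_p)$ passes each of them quickly.

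We use the following fact throughout. Since each color class is a permutation, every set of vertices is entered and left by equally many arcs of any given color.

\begin{lemma}\label{chain}
For every $0<\varepsilon<1$ there is an integer $M$ with the following property. Let $D$ be a Latin digraph of degree $d$ with at most $d^2$ vertices and no rainbow cycle. Let $S_1\subset\dots\subset S_M$ be sets of vertices such that $|S_{i+1}\setminus S_i|\ge d$ for $1\le i<M$. Then $|\partial S_i|>(1-\varepsilon)d^2/2$ for some $i$.
\end{lemma}

\begin{proof}
Put $Q=\lceil9/\varepsilon\rceil$ and $K=12Q^2$, and let $M$ be sufficiently large in terms of $Q$. Suppose that $|\partial S_i|\le(1-\varepsilon)d^2/2$ for all $i$.

The sets $Y_0=S_1$, $Y_i=S_{i+1}\setminus S_i$ for $1\le i<M$, and $Y_M=V(D)\setminus S_M$ will be called \emph{layers}. The \emph{span} of an arc between $Y_i$ and $Y_j$ is $|i-j|$. This is the number of sets in the chain that the arc leaves or enters, so the spans of all arcs add up to at most $Md^2$. Hence there is $J\in\{1,K,\dots,K^{K-1}\}$ such that the spans lying in the interval $[J,KJ)$ add up to at most $Md^2/K$. Call an arc \emph{long} if its span is at least $J$. Counting separately the spans below $KJ$ and those at least $KJ$, we see that there are at most $2Md^2/(KJ)$ long arcs.

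Among $Y_1,\dots,Y_{M-1}$ choose at least $M/(2QJ)$ disjoint groups, each consisting of $QJ$ consecutive layers. Fewer than a third of the groups contain more than three times the average number of vertices, and the same holds for tails of long arcs. So there is a group, with union $Y=S_b\setminus S_a$, such that
$$|Y|\le\frac{6QJ}{M}\,d^2$$
and at most $12Qd^2/K=d^2/Q$ long arcs have their tail in $Y$.

As $M$ is large, we have $2000\sqrt{|Y|}\le d/Q$. Also $|Y|\ge2d$. By Corollary~\ref{local} we can choose distinct vertices $y_1,\dots,y_{2d}\in Y$ such that each $y_i$ has at most $d/Q$ out-neighbors in $Y\setminus\{y_1,\dots,y_{i-1}\}$. Split the group into $Q$ blocks of $J$ consecutive layers. Some block $G$ contains at most $2d/Q$ of the chosen vertices. Therefore at least $d-d/Q$ of them lie on the same side of $G$.

Suppose first that they lie in the layers after $G$, and list the chosen vertices in those layers as $u_1,u_2,\dots$ in the order in which they were chosen. Every arc with tail $u_j$ is of one of the following kinds.
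\begin{itemize}
\item Its head is in $Y$ and was not chosen before $u_j$. There are at most $d/Q$ such arcs.
\item Its head is a chosen vertex in $G$. There are at most $2d/Q$ such arcs.
\item Its head is one of $u_1,\dots,u_{j-1}$.
\item Its head is in a layer before $G$, so that the arc is long.
\item It leaves $S_b$.
\end{itemize}
Put $w=d-3d/Q$. At least $w-j+1$ arcs with tail $u_j$ are long or leave $S_b$. Summing over $j\le\lceil w\rceil$ gives
$$|\partial S_b|\ge\frac{w^2}2-\frac{d^2}Q\ge\frac{d^2}2-\frac{4d^2}Q>(1-\varepsilon)\frac{d^2}2;$$
a contradiction. If the vertices lie in the layers before $G$, then the same count applies to the arcs entering $S_a$. Their number is $|\partial S_a|$, so again we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{latin}]
We begin with the upper bound. Fix $0<\varepsilon<1/10$, and let $D$ be a Latin digraph of degree $d$ on $n$ vertices with no rainbow cycle. It is enough to show that $n\ge(1-5\varepsilon)d^2/2$ when $d$ is sufficiently large. We may assume that $n\le d^2$.

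Let $M$ be given by Lemma~\ref{chain}, and put $\mu=(\varepsilon/12000)^2$ and $\alpha=\mu/100$. Choose $\tau>0$ so small that
$$T=\tau\big(2\lceil1/\alpha\rceil+1\big)$$
satisfies $2MT\le\varepsilon$. Then choose an integer $k$ with $(1-\tau)^k\le\varepsilon\tau/2$. All of these constants depend only on $\varepsilon$. We say that a set $S$ of vertices is \emph{wide} if there are at least $2k$ colors that each appear on at least $\alpha d$ arcs of $\partial S$.

\begin{claim}\label{wide}
There is a vertex $x$ such that, with probability at least $1-\varepsilon/2$, the set $B(x,R_p)$ is wide for every $p\in[\varepsilon,1-\varepsilon]$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
Put $m=\mu d^2$. Let $h\ge0$ be the largest integer for which there are a set $W$ of vertices and a set $F$ of at most $2kh$ colors such that
$$m\le|W|\le n-hm$$
and at most $h\alpha d^2$ arcs of $\partial W$ have a color outside $F$. Corollary~\ref{local} gives $n\ge(d/2000)^2\ge m$, so $h=0$ is possible with $W=V(D)$. Clearly $h\le1/\mu$.

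Observe that every set $S$ with $|W\cap S|\ge m$ and $|W\setminus S|\ge m$ is wide. Otherwise, after discarding fewer than $2k$ colors, at most $\alpha d^2$ arcs of $\partial S$ remain. An arc that leaves $W\cap S$ leaves $W$ or $S$. So we could add the discarded colors to $F$, replace $W$ by $W\cap S$, and increase $h$.

Now ignore the arcs with color in $F$. At most $2h\alpha d^2\le d^2/50$ of the other arcs enter or leave $W$. Starting from $W$, repeatedly delete a vertex whose in-degree or out-degree among the remaining vertices is less than $d/2$. As $d$ is large, we have $|F|\le d/8$. So each of the first $\lceil d/8\rceil$ deleted vertices is incident to at least $d/4$ arcs that enter or leave $W$. Since $d^2/32>d^2/50$, fewer than $d/8$ vertices are deleted. We are left with a non-empty set $W'\subset W$ that spans a subdigraph with all in-degrees and out-degrees at least $d/2$. Let $x$ be any vertex of $W'$.

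We apply Chernoff's inequality and take a union bound over at most $d^2$ vertices. With probability at least $1-\varepsilon/2$, every vertex of this subdigraph has at least $\varepsilon d/4$ outgoing arcs with color in $R_\varepsilon$, and at least $\varepsilon d/4$ incoming arcs with color outside $R_{1-\varepsilon}$. Suppose that this happens, and note that $(\varepsilon d/10400)^2\ge m+1$.

By the second part of Corollary~\ref{local}, the set $B(x,R_\varepsilon)$ contains at least $m$ vertices of $W$. The same statement for the reversed digraph gives at least $m$ vertices of $W\setminus\{x\}$ that have a rainbow path to $x$ with all colors outside $R_{1-\varepsilon}$. None of these lies in $B(x,R_{1-\varepsilon})$, as there is no rainbow cycle. Thus for every $p\in[\varepsilon,1-\varepsilon]$ the set $B(x,R_p)$ contains at least $m$ vertices of $W$ and misses at least $m$ of them, so it is wide.
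\end{proof}

Fix this vertex $x$ and write $S(p)=B(x,R_p)$. These sets increase with $p$.

\begin{claim}\label{moves}
With probability at least $1-\varepsilon$, we have $|S(q)\setminus S(p)|\ge d$ for all $p,q\in[\varepsilon,1-\varepsilon]$ with $q-p\ge T$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
Let $t\in[\varepsilon,1-\varepsilon]$ be a multiple of $\tau$. Condition on a value of $R_t$ for which $S(t)$ is wide, and consider $2k$ colors that each appear on at least $\alpha d$ arcs of $\partial S(t)$. Arcs of the same color have distinct heads and distinct tails.

Suppose that $k$ of these colors lie outside $R_t$. Each of them belongs to $R_{t+\tau}$ independently with probability at least $\tau$. If one of them does, then by Observation~\ref{pivot} the heads of the corresponding arcs lie in $S(t+\tau)\setminus S(t)$.

Otherwise $k$ of these colors lie in $R_t$. Each of them is missing from $R_{t-\tau}$ independently with probability at least $\tau$. If one of them is, then by Observation~\ref{pivot} the tails of the corresponding arcs lie in $S(t)\setminus S(t-\tau)$.

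In both cases,
\begin{equation}\label{step}
|S(t+\tau)\setminus S(t-\tau)|\ge\alpha d
\end{equation}
with probability at least $1-(1-\tau)^k\ge1-\varepsilon\tau/2$. There are at most $1/\tau$ values of $t$. Together with Claim~\ref{wide}, this shows that \eqref{step} holds for all of them with probability at least $1-\varepsilon$. Finally, an interval of length $T$ contains $\lceil1/\alpha\rceil$ non-overlapping intervals $[t-\tau,t+\tau]$ with $t$ a multiple of $\tau$.
\end{proof}

Suppose that the event in Claim~\ref{moves} occurs. Call $p\in[\varepsilon,1-\varepsilon]$ \emph{slow} if $|\partial S(p)|\le(1-\varepsilon)d^2/2$. By Lemma~\ref{chain}, there are no $M$ slow values at pairwise distance at least $T$. So the slow values can be covered by $M$ intervals of length $2T$, and their measure is at most $\varepsilon$. Therefore
$$\int_0^1|\partial S(p)|\,\mathrm dp\ge(1-3\varepsilon)(1-\varepsilon)\frac{d^2}2.$$
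Taking expectations and applying Lemma~\ref{growth}, we get
$$n\ge v(1)-v(0)\ge\int_0^1\E|\partial S(p)|\,\mathrm dp\ge(1-3\varepsilon)(1-\varepsilon)^2\,\frac{d^2}2\ge(1-5\varepsilon)\frac{d^2}2.$$

For the lower bound, take the construction in Theorem~\ref{general} with the largest $d$ for which $\binom{d+1}2<n$. Its degree is $\sqrt{2n}-O(1)$.
\end{proof}

\section{Arbitrary digraphs}

We now drop all assumptions on the degrees. As in Seymour's work \cite{Se} on packing directed cycles, we remove the arcs leaving a suitable ball and continue on both sides. The ball is found by applying \eqref{russo} to the logarithm of the size of the reachable set, as in \cite{Li}.

\begin{lemma}\label{cut}
Let $D$ be a properly colored digraph on $n\ge2$ vertices with no rainbow cycle. Then there is a non-empty set $B\neq V(D)$ such that
$$|\partial B|\le4\log(4\log n)\cdot|B|\log\frac n{|B|}.$$
\end{lemma}

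\begin{proof}
Let $x$ be given by Lemma~\ref{half} with $L=n$, and put $f(p)=\E\log\big(n/|B(R_p)|\big)$. Then $f(0)=\log n$. Since $(n+1)/2\le3n/4$, Jensen's inequality gives $f(1/2)\ge\log(4/3)>1/4$. By the mean value theorem for $\log f$, there is $p\in(0,1/2)$ with
$$-f'(p)\le2\log(4\log n)\,f(p).$$

Put $B=B(R_p)$, and let $a_c\le|B|$ be the number of arcs of color $c$ in $\partial B$. By Observation~\ref{pivot}, if $c\notin R_p$ then adding $c$ enlarges $B$ by at least $a_c$ vertices, and if $c\in R_p$ then removing $c$ shrinks $B$ by at least $a_c$ vertices. In either case
$$\log|B(R_p\cup\{c\})|-\log|B(R_p\setminus\{c\})|\ge\frac{a_c}{2|B|}.$$
Thus \eqref{russo} gives
$$\E\,\frac{|\partial B|}{|B|}\le-2f'(p)\le4\log(4\log n)\;\E\log\frac n{|B|}.$$
Outcomes with $B=V(D)$ contribute nothing to either side. As $f(p)>0$, other outcomes have positive probability, and one of them satisfies the required inequality.
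\end{proof}

\begin{proof}[Proof of Theorem~\ref{feedback}]
Put $K=4\log(4\log n)$. We show by induction on $s$ that every subdigraph of $D$ with $s$ vertices can be made acyclic by deleting at most $Ks\log s$ arcs. This is clear for $s=1$. For $s\ge2$, apply Lemma~\ref{cut} to the subdigraph to get a set $B$, and let $b=|B|$. Once $\partial B$ is deleted, every cycle lies inside $B$ or inside its complement. So it is enough to delete
$$Kb\log\frac sb+Kb\log b+K(s-b)\log(s-b)\le Ks\log s$$
arcs.

For the construction, take the hypercube on $n$ vertices. Replace each edge by two opposite arcs, and color both by the coordinate in which the ends differ. Every cycle uses each color an even number of times, so there is no rainbow cycle. At least one arc must be deleted from each of the $\frac12n\log_2n$ cycles of length $2$.
\end{proof}

The same replacement turns any properly edge-colored graph $G$ with no rainbow cycle into a properly colored digraph $D$ with no rainbow cycle and $\beta(D)\ge|E(G)|$. Thus Theorem~\ref{feedback} contains Theorem~\ref{undirected}. As in the undirected case, we do not know whether the factor of order $\log\log n$ can be removed.

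\end{document}
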